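\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of the one-bit Bernstein approximation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"unt\"urk and Li proved that a function $f:[0,1]\to(-1,1)$ with a Lipschitz $(s-1)$st derivative can be approximated to order $n^{-s/2}$, locally uniformly in $(0,1)$, by polynomials whose Bernstein coefficients of order $n$ are all $\pm1$. We give a short, self-contained and constructive proof. A single set of extrapolation weights, with $\ell^1$ norm close to $1$, both produces the real coefficients and rounds them to signs. The proof also removes the lower bound on $n$ and gives the endpoint behaviour that G\"unt\"urk and Li left open.
\end{abstract}

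\section{Introduction}

For $n\ge1$ and $x\in[0,1]$, write
\[
p_{n,k}(x)=\binom nk x^k(1-x)^{n-k},\qquad X=x(1-x),\qquad w=\sqrt{1+nX}.
\]
Let $B_nf=\sum_k f(k/n)\,p_{n,k}$ be the Bernstein polynomial of $f$.

\begin{theorem}\label{main}
Let $s\ge1$ be an integer and $0\le\mu<1$; if $s=1$, then $\mu=1$ is also allowed. Suppose that $f\in C^{s-1}([0,1])$, that $\|f\|_\infty\le\mu$, and that $f^{(s-1)}$ is Lipschitz with constant $L$. Then for every $n\ge1$ there are $\sigma_0,\dots,\sigma_n\in\{\pm1\}$ such that
\begin{equation}\label{bound}
\Big|f(x)-\sum_{k=0}^n\sigma_kp_{n,k}(x)\Big|\le C_{s,\mu}\Big(L\Big(\frac wn\Big)^s+\frac1{w^s}\Big)
\qquad\text{for all }x\in[0,1].
\end{equation}
\end{theorem}

\paragraph{What was known.}
Under these hypotheses, G\"unt\"urk and Li \cite[Theorems 1, 3 and 7]{GL} bound the left side of \eqref{bound} by $C_{s,\mu}$ times
\[
\frac{1+L}{1+\sqrt{nX}}\quad(s=1),\qquad\qquad \frac{1+L}{1+nX}\quad(s=2),
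\]
\[
\max(\|f\|_{C^{s-1}},L)\,n^{-s/2}+\min(1,X^{-s}n^{-s/2})
\quad\Big(s\ge3,\ \ n\gtrsim\frac{\|f''\|_\infty}{1-\mu}\Big).
\]
Theorem~\ref{main} implies all three bounds. Indeed, $w^2\le2n$ gives $w/n\le\sqrt{2/n}\le2/w$, and $w\ge\max(1,\sqrt{nX})$.

The only earlier proofs I know are the one in \cite{GL} and its multivariate version in \cite{GL2}, which follows the same plan. For general $s$ that plan has four ingredients:
\begin{enumerate}\itemsep0pt
\item[(a)] the theorems of Micchelli \cite{Mi} and Felbecker \cite{Fe} on the iterated operators $I-(I-B_n)^r$, cited in \cite{GL} and proved by induction in \cite{GL2};
\item[(b)] a perturbation estimate that keeps the resulting coefficients in $(-1,1)$ for large $n$ \cite[Theorem~5]{GL};
\item[(c)] the existence of stable one-bit $\Sigma\Delta$ quantizers of every order, cited from \cite{DD,Gu};
\item[(d)] a bound on the $r$th differences of $k\mapsto p_{n,k}(x)$, proved by induction on a two-parameter family of weighted sums, starting from cited moment estimates \cite[Theorem~6]{GL}.
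\end{enumerate}

\paragraph{What is new.}
The contribution is the proof in Section~\ref{proof}. It treats all $s$ at once and quotes nothing beyond Taylor's formula, Vandermonde's identity and the Cauchy--Schwarz inequality.

Its main observation is that approximation and quantization need the same object: a rule $Q(0)=\sum_jc_jQ(N^j)$, exact for polynomials of degree less than $s$, with $\sum_j|c_j|$ close to $1$. Applied to $B_mf$ in the variable $1/m$, the rule gives high-order approximation and barely enlarges the coefficients. This replaces (a) and (b). Applied in the index $k$, it is the feedback filter of a stable quantizer, which gives (c). Finally, (d) is replaced by the $s$th power of a first-order estimate.

For $s\ge3$ the conclusion is also stronger. There is no condition on $n$, only the seminorm $L$ appears, and $X^{-s}$ improves to $X^{-s/2}$. The last improvement answers the question in the remark following \cite[Theorem~6]{GL}.

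\paragraph{Sources of the ideas.}
Extrapolation of Bernstein polynomials is due to Butzer \cite{Bu}, who used degrees in ratio $2$. We take a large ratio in order to control the coefficients. The greedy rounding rule with a sparse filter of small $\ell^1$ norm is due to G\"unt\"urk \cite{Gu}; see also \cite[\S2]{DGK}, where widely spaced nodes are used to bring the norm close to~$1$. Bounding higher differences by splitting a convolution into factors is a standard device in probability \cite[Lemma~3.4]{RR}; for binomial estimates by Krawtchouk polynomials see \cite{Ro}. Approximation at the rate $(w/n)^s$ with nonnegative real Bernstein coefficients goes back to Lorentz \cite{Lo}, who used a different construction. See \cite{HNP,Ta} for later work with constrained real coefficients.

\section{The proof}\label{proof}

Constants implied by $\lesssim$ depend only on $s$ and $\mu$. Given $x$, let $S_m=\xi_1+\dots+\xi_m$, where the $\xi_i\in\{0,1\}$ are independent with mean $x$. Then $S_m$ has mean $mx$ and variance $mX$, and $B_mg(x)=\E\,g(S_m/m)$.

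\subsection*{The weights}

For an integer $N\ge2$, define $c_0,\dots,c_{s-1}$ and $\Lambda$ by
\[
\sum_{j=0}^{s-1}c_ju^j=\prod_{i=1}^{s-1}\frac{N^i-u}{N^i-1},\qquad \Lambda=\sum_j|c_j|.
\]
Setting $u=N^i$ shows that $\sum_jc_j(N^j)^i$ equals $1$ for $i=0$ and $0$ for $0<i<s$. That is,
\begin{equation}\label{rule}
\sum_jc_jQ(N^j)=Q(0)\qquad\text{for every polynomial $Q$ of degree less than $s$.}
\end{equation}
As $N\to\infty$, each factor of the product tends coefficientwise to the constant $1$, so $\Lambda\to1$. For $s=1$ the product is empty and $\Lambda=1$. We can therefore fix $N=N(s,\mu)$ such that
\begin{equation}\label{room}
\mu\Lambda+\Lambda\le2.
\end{equation}

\subsection*{First use: real coefficients}

\begin{lemma}\label{approx}
If $n\ge N^{s-1}$, there are real $y_0,\dots,y_n$ with $|y_k|\le\mu\Lambda$ such that $P=\sum_ky_kp_{n,k}$ satisfies $|f(x)-P(x)|\lesssim L(w/n)^s$ on $[0,1]$.
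\end{lemma}

\begin{proof}
Let $M$ be the largest multiple of $N^{s-1}$ not exceeding $n$. Then $M\ge n/2$, so the numbers $m_j=M/N^j$, $0\le j<s$, are integers with $n\lesssim m_j\le n$. Put
\[
P=\sum_jc_jB_{m_j}f.
\]

\emph{Coefficients.} For $m\le n$, multiplying $B_mf$ by $(x+(1-x))^{n-m}=1$ gives
\[
B_mf=\sum_{k=0}^n\bigg[\sum_i\frac{\binom mi\binom{n-m}{k-i}}{\binom nk}\,f\Big(\frac im\Big)\bigg]p_{n,k}.
\]
By Vandermonde's identity, each bracket is an average of values of $f$. Hence $|y_k|\le\mu\Lambda$.

\emph{Error.} Fix $x$, and expand $S_m^i=(\xi_1+\dots+\xi_m)^i$. A term with exactly $l$ distinct indices has mean $x^l$. Thus, if $\pi(i,l)$ counts the partitions of an $i$-element set into $l$ blocks,
\[
\E\,(S_m/m)^i=\sum_{l=0}^i\pi(i,l)\,\frac{m(m-1)\cdots(m-l+1)}{m^i}\,x^l .
\]
This is a polynomial in $1/m$ of degree at most $i$, with constant term $x^i$.

Let $T$ be the Taylor polynomial of $f$ at $x$ of order $s-1$. By linearity, $B_mT(x)=Q(1/m)$ for a polynomial $Q$ with $\deg Q<s$ and $Q(0)=T(x)=f(x)$. Applying \eqref{rule} to $t\mapsto Q(t/M)$ gives $\sum_jc_jB_{m_j}T(x)=f(x)$, so
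\begin{equation}\label{remainder}
P(x)-f(x)=\sum_jc_jB_{m_j}(f-T)(x).
\end{equation}
For $m\le n$ put $Z=(S_m-mx)/w$. Since $w\ge1$ and $e^u\le1+u+u^2$ for $|u|\le1$, independence gives $\E\,e^{\pm Z}\le(1+X/w^2)^m\le e$. Taylor's bound $|f(t)-T(t)|\le L|t-x|^s/s!$ now yields
\[
|B_m(f-T)(x)|\le L\Big(\frac wm\Big)^s\,\E\frac{|Z|^s}{s!}
\le L\Big(\frac wm\Big)^s\,\E\big(e^Z+e^{-Z}\big)\le2eL\Big(\frac wm\Big)^s.
\]
Insert this in \eqref{remainder} and use $m_j\gtrsim n$.
\end{proof}

\subsection*{Second use: signs}

\begin{lemma}\label{round}
If $n\ge1$ and $|y_k|\le\mu\Lambda$ for $0\le k\le n$, there are $\sigma_0,\dots,\sigma_n\in\{\pm1\}$ such that $\big|\sum_k(y_k-\sigma_k)p_{n,k}(x)\big|\lesssim w^{-s}$ on $[0,1]$.
\end{lemma}

\begin{proof}
\emph{Construction.} Put $v_k=0$ for $k<0$. For $k=0,\dots,n$ in turn, set
\begin{equation}\label{greedy}
a_k=y_k+\sum_jc_jv_{k-N^j},\qquad \sigma_k=\operatorname{sign}a_k,\qquad v_k=a_k-\sigma_k,
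\end{equation}
where $\operatorname{sign}0=1$. If all earlier $v_i$ lie in $[-1,1]$, then $|a_k|\le2$ by \eqref{room}, and so $|v_k|\le1$. Hence $|v_k|\le1$ for all $k$.

\emph{Error.} For a polynomial $A(z)$, let $\|A\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. Put
\[
v(z)=\sum_{k=0}^nv_kz^k,\qquad G(z)=1-\sum_jc_jz^{N^j},\qquad b(z)=x+(1-x)z.
\]
For $0\le k\le n$, the coefficient of $z^k$ in $vG$ is $y_k-\sigma_k$ by \eqref{greedy}, and the coefficient of $z^{n-k}$ in $b^n$ is $p_{n,k}(x)$. So $\sum_k(y_k-\sigma_k)p_{n,k}(x)$ is the coefficient of $z^n$ in $vGb^n$. Its absolute value is at most $\|Gb^n\|$, because $|v_k|\le1$.

Applying \eqref{rule} to $Q(t)=t(t-1)\cdots(t-i+1)$ gives $G^{(i)}(1)=0$ for $0\le i<s$. Thus $G=(1-z)^sR$ for a polynomial $R$ depending only on $s$ and $N$. It remains to show that
\begin{equation}\label{variation}
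\|(1-z)^sb^n\|\le(s+4)^{s/2}\,w^{-s}.
\end{equation}
Let $m=\lceil n/s\rceil$ and $A=(1-z)b^{m-1}=\frac1m\frac{\partial}{\partial x}b^m$. For $0<x<1$ we have $p_{m,k}'(x)=(k-mx)p_{m,k}(x)/X$, so the Cauchy--Schwarz inequality gives
\[
\|A\|=\frac1m\sum_{k=0}^m|p_{m,k}'(x)|=\frac{\E|S_m-mx|}{mX}\le\frac1{\sqrt{mX}}.
\]
Hence $nX\|A\|^2\le s$, which also holds when $X=0$. Since $\|b\|=1$, we have $\|A\|^2\le4$ as well. Adding these bounds gives $w^2\|A\|^2\le s+4$. Finally, $s(m-1)\le n$, so
\[
\|(1-z)^sb^n\|=\|A^s\,b^{\,n-s(m-1)}\|\le\|A\|^s.
\]
This proves \eqref{variation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $n\ge N^{s-1}$, combine Lemmas~\ref{approx} and~\ref{round}. Otherwise $w\lesssim1$, and any signs will do, since the left side of \eqref{bound} is at most $2$.
\end{proof}

\section{Complements}

Nothing below is needed for Theorem~\ref{main}. We make the construction explicit, answer the question from \cite{GL}, and recover the remaining approximation theorems of that paper.

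\paragraph{An explicit $N$.}
For $\mu<1$, any integer $N\ge1+4/(1-\mu)$ satisfies \eqref{room} for every $s$, because
\[
\frac1\Lambda\ge\prod_{i=1}^{s-1}\Big(1-\frac2{N^i+1}\Big)\ge1-\frac2{N-1}\ge\frac{1+\mu}2 .
\]
The signs are then computed from the samples $f(i/M)$ by the formulas in Lemma~\ref{approx} and the recursion \eqref{greedy}. We have not tried to optimize $C_{s,\mu}$.

\paragraph{The variation of the Bernstein basis.}
With $p_{n,k}=0$ for $k>n$, let
\[
V_{n,r}(x)=\sum_{k=0}^n\Big|\sum_{i=0}^r(-1)^i\binom ri p_{n,k+i}(x)\Big|.
\]
G\"unt\"urk and Li prove $V_{n,r}\le C_rn^{-r/2}X^{-r}$ and ask whether $X^{-r/2}$ is achievable for $r>2$. The inner sum is the coefficient of $z^{n-k}$ in $(1-z)^rb^n$. So \eqref{variation} gives $V_{n,r}\le\big((r+4)/(1+nX)\big)^{r/2}$, and the answer is yes.

\paragraph{Continuous functions.}
Since $\Lambda\ge\sum_jc_j=1$, Lemma~\ref{round} applies to $y_k=f(k/n)$ for any continuous $f$ with $\|f\|_\infty\le\mu$. It gives signs with error at most $|f(x)-B_nf(x)|+C_{s,\mu}w^{-s}$. As in \cite{GL}, one may insert the classical estimate $|f(x)-B_nf(x)|\le C\omega_2(f,\sqrt{X/n})$ \cite[p.~308]{DL}, where $\omega_2$ is the second modulus of smoothness. For $s=1,2$ this gives the $\omega_2$ forms of \cite[Theorems 1 and 3]{GL}.

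\paragraph{Integer coefficients.}
Let $P=\sum_ky_kp_{n,k}$ be any real polynomial of degree at most $n$, and let $r\ge1$. Take the weights with $s=r$ and $N=2$. Run \eqref{greedy} with $\sigma_k$ replaced by an integer $q_k$ nearest to $a_k$. Then $|v_k|\le1/2$, with no need for \eqref{room} or for a bound on the $y_k$. The error estimate in Lemma~\ref{round} applies unchanged and gives
\[
\Big|P(x)-\sum_kq_kp_{n,k}(x)\Big|\le C_rw^{-r}\qquad(0\le x\le1).
\]
Let $E_n(f)_p$ be the error of best $L^p$ approximation to $f$ by real polynomials of degree at most $n$. Taking $P$ to be a best approximant, we obtain
\begin{align}
\Big|f(x)-\sum_kq_kp_{n,k}(x)\Big|&\le E_n(f)_\infty+C_r(1+nX)^{-r/2}&&\text{for }f\in C([0,1]),\label{int}\\
\Big\|f-\sum_kq_kp_{n,k}\Big\|_p&\le E_n(f)_p+Cn^{-1/p}&&\text{for }f\in L^p([0,1]),\ 1\le p<\infty.\notag
\end{align}
The second line uses $r=3$ and $\int_0^1w^{-3p}\,dx\le2\int_0^\infty(1+nx/2)^{-3/2}\,dx=8/n$. These estimates contain the best-approximation bounds of \cite[Theorems 2, 4 and 8]{GL}.

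Finally, if $f^{(s-1)}$ is Lipschitz with constant $L$, Jackson's theorem \cite[Ch.~7]{DL} gives $E_n(f)_\infty\le C_sLn^{-s}$ for $n\ge\max(1,s-1)$. Then \eqref{int} with $r=2s$ gives the error bound $C_s\big(Ln^{-s}+(1+nX)^{-s}\big)$, and hence the rate $n^{-s}$ of \cite[Theorem~8]{GL}. (For $n<s-1$ no bound in terms of $L$ alone is possible, as large multiples of $x^{s-1}$ show.)

\end{document}
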